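\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\As}{\mathbb{A}}
\newcommand{\Bs}{\mathbb{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\paraAC}[1]{\mathrm{para}\textrm{-}\mathsf{AC}^{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the parameterized circuit bound\\
for first-order model checking on sparse structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Pilipczuk, Siebertz, and Toru\'nczyk that
first-order model checking on any class of effectively bounded expansion is in
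$\paraAC{1}$. For a sentence $\phi$ and $n$-element structures, the circuits have size
$f(\phi)\cdot n^4$ and depth $f(\phi)+\log n$, with $f$ computable. The proof is
self-contained and works directly from the definition of bounded expansion. It uses no
treedepth, generalized coloring numbers, or graph coloring. Instead, each quantifier is
replaced by boundedly many unary witness functions, which are found by peeling one sparse
graph and applying the pigeonhole principle.
\end{abstract}

\section{Introduction}

\paragraph*{Model checking and sparsity.}
The model-checking problem for first-order logic ($\FO$) asks whether a given sentence
$\phi$ is true in a given $n$-element structure $\As$. Exhaustive search answers this in
time $n^{\Oh(|\phi|)}$. On sparse structures the exponent can be made independent
of~$\phi$. This was shown for bounded degree by Seese~\cite{Seese}, for classes of bounded
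expansion by Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT}, and for nowhere dense classes
by Grohe, Kreutzer, and Siebertz~\cite{GKS}. Recently Dreier, M\"ahlmann, and
Toru\'nczyk~\cite{DMT} extended it to all monadically dependent graph classes.

Our subject is bounded expansion, a notion of Ne\v{s}et\v{r}il and Ossona de
Mendez~\cite{NOdM}. It requires the graphs of a class to stay sparse when disjoint
connected subgraphs of bounded radius are contracted. On such classes model checking is
usually done by quantifier elimination. The most common version treats forests of bounded
depth first and then passes to the whole class through low treedepth colorings;
see~\cite{DKT,GK} and the survey~\cite{SV}. Kazana and Segoufin~\cite{KS} gave another
version, based on transitive fraternal augmentations.

\paragraph*{Parameterized circuits.}
The algorithms above are sequential. A parameterized counterpart of fast parallel
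computation is the class $\paraAC{1}$~\cite{EST,BST}. It consists of the problems solved by
uniform circuits of unbounded fan-in, size $f(k)\cdot n^{\Oh(1)}$, and depth
$f(k)+\Oh(\log n)$, where $k$ is the parameter and $f$ is computable. Note that the
coefficient of $\log n$ may not depend on~$k$. Pilipczuk, Siebertz, and
Toru\'nczyk~\cite{PST} placed model checking on classes of bounded expansion in this
class. We reprove their theorem, with explicit constants.

\begin{theorem}\label{thm:main}
Fix a graph class $\Cc$ of effectively bounded expansion and a relational vocabulary
$\Sigma$ of arity at most $2$. There are a computable function $f$ and a
$\mathsf{dlogtime}$-uniform family of circuits $C_{n,\phi}$, of size at most
$f(\phi)\cdot n^4$ and depth at most $f(\phi)+\log n$, with the following property. For every
sentence $\phi\in\FO[\Sigma]$ and every $n$-element $\Sigma$-structure $\As$ with Gaifman
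graph in $\Cc$, the circuit $C_{n,\phi}$ accepts $\As$ if and only if $\As\models\phi$.
In particular, this problem, parameterized by $\phi$, is in $\paraAC{1}$.
\end{theorem}

The proof in~\cite{PST} is the only earlier one we know. It approximates admissibility
using color coding and a lemma on shallow topological minors, passes to weak coloring
numbers, and colors an auxiliary degenerate graph in parallel to obtain a low treedepth
coloring. It then computes depth-first search forests, eliminates quantifiers on forests,
and lifts the elimination to the class. Of these steps we keep only the elementary peeling
of a degenerate graph.

\paragraph*{Our techniques.}
We encode the input by unary predicates and unary functions. For a quantifier-free formula
$\psi(\bar x,y)$ we then add unary functions so that, whenever some $y$ satisfies $\psi$,
one of boundedly many terms in $\bar x$ does. This takes three steps.
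\begin{enumerate}
\item For each element $b$, make the values of all short terms at $b$ into a clique. The
resulting graph is still sparse (Lemma~\ref{lem:augment}).
\item Peel this graph by repeatedly deleting all vertices of small degree. Each vertex gets
a short list of neighbors, and each clique lies within the list of one of its vertices
(Lemma~\ref{lem:peel}).
\item Let each vertex enlarge its list a bounded number of times, each time picking one
witness of every type over the current list. For any given $\bar x$, some round adds no value
of a short term in $\bar x$, and the witnesses of that round suffice
(Lemma~\ref{lem:witness}).
\end{enumerate}
Only peeling needs depth that grows with $n$. A sentence with $q$ quantifiers requires $q$
peelings, however long the lists are. We can therefore raise the degree threshold until each
peeling takes depth about $(\log n)/q$.

The closest earlier argument is that of Kazana and Segoufin~\cite{KS}, from whom we take the
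plan of eliminating quantifiers with unary functions and augmentations. Bounded lists of
witnesses occur in~\cite{DKT,KS} and are a form of representative families~\cite{Monien}.
Step~1 rests on a closure property due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM},
which we prove by a variant of a probabilistic argument of Har-Peled and Quanrud~\cite{HQ}.
The peeling is that of Barenboim and Elkin~\cite{BE}. Trading the threshold against the
number of rounds appears there too, and in~\cite{PST} for admissibility.

Our contribution is step~3 and the way it joins the other two. It handles an arbitrary
quantifier-free formula at once, after a single peeling. In contrast, Kazana and Segoufin first
put the formula in a normal form, using a number of successive augmentations that depends on
the current degrees~\cite[Section~3]{KS}. Step~3 makes such a normal form unnecessary, and it
breaks the dependence that would keep us from raising the threshold.

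\paragraph*{Organization.}
Section~\ref{sec:prelims} sets up the definitions and two basic circuits.
Sections~\ref{sec:peel} and~\ref{sec:augment} treat peeling and augmentation.
Section~\ref{sec:mc} constructs the witnesses and proves Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusions} closes with remarks. All citations are for credit only: every
lemma we use is proved here.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and logarithms are binary. Input graphs and structures have
universe $V=\{0,\ldots,n-1\}$. Elements of $V$ are written with
$L=\lfloor\log n\rfloor+1$ bits, so $2^L\leq 2n$. The letter $f$ denotes a computable
function that may change from one occurrence to the next.

\paragraph*{Bounded expansion.}
A graph $J$ is a \emph{depth-$s$ minor} of $G$ if there are pairwise disjoint \emph{branch
sets} $U_i\subseteq V(G)$ with \emph{centers} $c_i\in U_i$, for $i\in V(J)$, satisfying two
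conditions. Every vertex of $U_i$ is within distance $s$ of $c_i$ in $G[U_i]$, and for every
$ij\in E(J)$ some edge of $G$ joins $U_i$ to $U_j$. Let $\nabla_s(G)$ be the maximum of
$|E(J)|/|V(J)|$ over the nonempty depth-$s$ minors $J$ of $G$. The depth-$0$ minors are just
the subgraphs.

A \emph{bound} is a computable function $h\colon\N\to\N\setminus\{0\}$, given by a program.
A graph $G$ is \emph{$h$-sparse} if $\nabla_s(G)\leq h(s)$ for all $s$. A class has
\emph{effectively bounded expansion} if all its graphs are $h$-sparse for one bound~$h$. The
\emph{Gaifman graph} of a relational structure joins two distinct elements when they occur in
a common tuple of a relation.

\paragraph*{Circuits.}
We use the model of~\cite{PST}. Circuits have negation gates and AND and OR gates of unbounded
fan-in, and their size is the number of gates. A unary or binary relation is represented by a
table of $n$ or $n^2$ gates. A function $g\colon V\to V$ is represented by the relation
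$g(v)=u$, and a family of sets $N(v)\subseteq V$ by the relation $u\in N(v)$. A family of
circuits with parameter $k$ is \emph{$\mathsf{dlogtime}$-uniform} if bit $i$ of the encoding
of $C_{n,k}$ can be computed from $n,k,i$ in time $f(k)+\Oh(\log n+\log i)$. We check
uniformity once, for the final circuit.

\paragraph*{Two basic constructions.}
Call a computation \emph{routine} if it is a sequence of definitions, computable from the
parameters $k$, each of which defines a new table from earlier ones by a first-order formula
with at most four variables. Variables may be reused, and the formulas may mention the order
of~$V$. Creating one gate for every subformula and every assignment to the four variables
gives a circuit of size $f(k)\cdot n^4$ and depth $f(k)$.

For example, composing functions is routine. So is evaluating, at all elements, a
quantifier-free formula that has one variable and only unary symbols. It is also routine to
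\emph{list} sets $N(v)$ of size at most a parameter $M$ by functions $g_1,\ldots,g_M$. Let
$g_j(v)$ be the least element of $N(v)\setminus\{g_1(v),\ldots,g_{j-1}(v)\}$, or $v$ if there
is none. Then
\[
N(v)\subseteq\{g_1(v),\ldots,g_M(v)\}\subseteq N(v)\cup\{v\}.
\]

Peeling repeats a degree test many times, so this test must have depth independent of the
parameters. Such circuits are well known~\cite{DGS,BST}. The construction below uses the
fact, due to Bondy~\cite{Bondy}, that $D$ positions suffice to tell $D+1$ strings apart.

\begin{lemma}\label{lem:threshold}
For every $D\geq 1$, a circuit of depth $3$ and size $f(D)\cdot n$ tests whether a given set
$X\subseteq V$ has more than $D$ elements.
\end{lemma}
\begin{proof}
We claim that $|X|>D$ if and only if, on some set $I$ of at most $D$ bit positions, the
elements of $X$ show more than $D$ different patterns. This condition is clearly sufficient.
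Conversely, fix $D+1$ elements of $X$ and start with $I=\emptyset$. While two of them agree
on $I$, add a position where they differ. Each addition increases the number of patterns, so
at most $D$ additions are made.

There are at most $2^L\leq 2n$ sets $I$. For each $I$ and each pattern on $I$, an OR gate
tests whether some element with that pattern belongs to $X$. For each $I$ and each set of
$D+1$ patterns on $I$, an AND gate tests whether all of them occur. The output is the OR of
these AND gates.
\end{proof}

\section{Peeling degenerate graphs}\label{sec:peel}

This section contains the only part of the computation whose depth grows with $n$. The
parameter $p$ controls its speed.

\begin{lemma}\label{lem:peel}
Let $d,p\geq 1$ be integers and $D=2^{p+1}d$. There is a circuit of size $f(d,p)\cdot n^4$
and depth $\frac{4}{p}\log n+\Oh(1)$ that, given a graph $H$ with $\nabla_0(H)\leq d$,
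computes sets $N(v)$ for $v\in V$ with the following properties. Each $N(v)$ consists of $v$
and at most $D$ neighbors of $v$, and
\begin{equation}\label{eq:clique}
\text{for every nonempty clique $C$ of $H$ there is $v\in C$ with $C\subseteq N(v)$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $V_0=V$, and let $V_{i+1}$ be the set of vertices with more than $D$ neighbors in $V_i$.
By induction $V_{i+1}\subseteq V_i$. Summing degrees in $H[V_i]$ gives
$D|V_{i+1}|\leq 2d|V_i|$, that is, $|V_{i+1}|\leq 2^{-p}|V_i|$. Hence $V_\ell=\emptyset$ for
$\ell=\lfloor(\log n)/p\rfloor+1$.

The \emph{level} of $v$ is the largest $i$ with $v\in V_i$. If $v$ has level $i$, let $N(v)$
consist of $v$ and its neighbors in $V_i$. There are at most $D$ such neighbors, because
$v\notin V_{i+1}$. For~\eqref{eq:clique}, take $v\in C$ of minimum level.

The circuit obtains $V_{i+1}$ from $V_i$ in depth $4$. One layer intersects each neighborhood
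with $V_i$, and three layers apply Lemma~\ref{lem:threshold}. After $\ell$ rounds, constant
depth suffices to test $u\in N(v)$: the vertices must be equal or adjacent, and $v\in V_i$
must imply $u\in V_i$ for all $i<\ell$. In total there are at most $f(d,p)\cdot n^2\ell$
gates, and $\ell\leq L\leq n$.
\end{proof}

\section{Augmentations}\label{sec:augment}

A \emph{functional vocabulary} is a finite set of unary predicates and unary function symbols
that includes a distinguished function symbol $o$. A \emph{functional structure} $\As$
interprets such a vocabulary on $V$, with $o(a)=0$ for all $a$. Its graph $G(\As)$ joins $a$
to $g(a)$ for every function $g$ and every $a$ with $g(a)\neq a$. We call $\As$
\emph{$h$-sparse} if $G(\As)$ is.

Fix $r\geq 1$. Let $\Tt$ be the set of formal compositions of at most $r$ function symbols,
including the empty composition, and let $m=|\Tt|$. Define
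\[
T(b)=\{t(b)\colon t\in\Tt\}
\qquad\text{and}\qquad
B(v)=\{b\colon v\in T(b)\}.
\]
Thus $|T(b)|\leq m$, and $T(b)$ contains both $b$ and $0$. The \emph{$r$-augmentation} of
$\As$ is the graph $H$ on $V$ that joins two distinct elements if they lie in a common set
$T(b)$. It contains $G(\As)$, and every $T(b)$ is a clique in it.

\begin{lemma}\label{lem:augment}
For every $s\in\N$ we have $\nabla_s(H)\leq m^{2\rho+1}\,\nabla_\rho(G(\As))$, where
$\rho=(2s+1)r$.
\end{lemma}
\begin{proof}
Write $G=G(\As)$. Let $J$ be a depth-$s$ minor of $H$ with branch sets $U_i$ and centers
$c_i$. Put $B_i=\bigcup_{v\in U_i}B(v)$, so that $U_i\subseteq B_i$. These sets have three
properties.
\begin{enumerate}
\item[(a)] Each $b\in V$ lies in at most $m$ sets $B_i$, since $T(b)$ meets at most $m$ of the
disjoint sets $U_i$.
\item[(b)] If $ij\in E(J)$, then $B_i\cap B_j\neq\emptyset$, since $B(u)\cap B(v)\neq\emptyset$
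for every edge $uv$ of $H$.
\item[(c)] Each vertex of $B_i$ is within distance $\rho$ of $c_i$ in $G[B_i]$. Indeed,
applying functions one at a time leads from any $b\in B(v)$ to $v$ in at most $r$ steps,
without leaving $B(v)$. So the ends of an edge of $H[U_i]$ are within distance $2r$ in
$G[B_i]$, and the distance in question is at most $2rs+r$.
\end{enumerate}

Let every $b\in\bigcup_i B_i$ choose an \emph{owner}, independently and uniformly among the
indices $i$ with $b\in B_i$. Let $A_i$ be the set of vertices reachable from $c_i$ by a path
of length at most $\rho$ in $G$ whose vertices, including $c_i$, are all owned by $i$. The
nonempty sets $A_i$ are the branch sets of a depth-$\rho$ minor of $G$. So in every outcome,
at most $\nabla_\rho(G)\cdot|V(J)|$ pairs $\{i,j\}$ have an edge of $G$ between $A_i$
and~$A_j$.

Fix $ij\in E(J)$. By (b) and (c) there are paths $P_i$ in $G[B_i]$ and $P_j$ in $G[B_j]$, of
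length at most $\rho$, from $c_i$ and $c_j$ to a common vertex. Follow $P_i$ until it first
meets $P_j$, and then follow $P_j$ back to $c_j$. This path has at most $2\rho+1$ vertices, and
it has an edge because $c_i\neq c_j$. Deleting one of its edges incident with the meeting point
splits it into disjoint nonempty initial segments of $P_i$ and $P_j$. By (a), with probability
at least $m^{-(2\rho+1)}$ the first segment is owned entirely by $i$ and the second by $j$. In
that event the deleted edge joins $A_i$ to $A_j$. Taking expectations gives
$m^{-(2\rho+1)}|E(J)|\leq\nabla_\rho(G)\cdot|V(J)|$.
\end{proof}

The random choice serves only to prove this inequality. The circuits are deterministic.

\section{Model checking}\label{sec:mc}

\subsection{Finding witnesses}

Consider the formula $\exists y\,(g(y)=x_1\wedge g'(y)\neq x_2)$. To evaluate it, each element
$v$ only has to remember two elements of $g^{-1}(v)$ with different values of $g'$, or fewer
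if there are not two such values. The next lemma does the same for every quantifier-free
formula.

Let $\psi(\bar x,y)$ be quantifier-free over a functional vocabulary $\Gamma$, where
$\bar x=(x_1,\ldots,x_k)$ and $k\geq 1$. Let $r\geq 1$ be least such that every term of $\psi$
has at most $r$ function symbols. For a functional $\Gamma$-structure $\As$ we use the notation
$\Tt$, $m$, $T(\cdot)$, $B(\cdot)$, $H$ of Section~\ref{sec:augment}. For $\bar a\in V^k$, put
$S(\bar a)=T(a_1)\cup\dots\cup T(a_k)$.

\begin{lemma}\label{lem:witness}
From $\Gamma$, $\psi$, and $D$ one can compute a number $M$ with the following property. Given
$\As$ and sets $N(v)$ of size at most $D+1$ that satisfy~\eqref{eq:clique} for $H$, it is
routine to compute sets $W(v)\subseteq B(v)$ of size at most $M$ such that, for all
$\bar a\in V^k$,
\[
\As\models\exists y\,\psi(\bar a,y)
\quad\Longrightarrow\quad
\As\models\psi(\bar a,b')\ \text{ for some $v\in S(\bar a)$ and $b'\in W(v)$.}
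\]
\end{lemma}
\begin{proof}
For $Z\subseteq V$, write $b\equiv_Z b'$ if
\begin{itemize}
\item $b$ and $b'$ satisfy the same atoms of $\psi$ among those whose only variable is $y$, and
\item $t(b)=z\Leftrightarrow t(b')=z$ for all $t\in\Tt$ and $z\in Z$.
\end{itemize}
This equivalence relation has at most $2^{|\psi|}(|Z|+1)^m$ classes. All symbols are unary, so
an atom of $\psi$ that contains $y$ and another variable is an equality between some $t(y)$ and
some $t'(x_j)$, with $t,t'\in\Tt$. Consequently,
\begin{equation}\label{eq:type}
b\equiv_{S(\bar a)}b'
\quad\text{implies}\quad
\As\models\psi(\bar a,b)\leftrightarrow\psi(\bar a,b').
\end{equation}

\emph{Construction.} Start with $Z_0(v)=N(v)$. For $i=0,\ldots,km$, split $B(v)$ into classes of
$\equiv_{Z_i(v)}$, let $W_i(v)$ consist of the least element of each class, and put
\[
Z_{i+1}(v)=Z_i(v)\cup\bigcup_{b\in W_i(v)}T(b).
\]
Let $W(v)=W_0(v)\cup\dots\cup W_{km}(v)$. The inequalities
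\[
|W_i(v)|\leq 2^{|\psi|}(|Z_i(v)|+1)^m
\qquad\text{and}\qquad
|Z_{i+1}(v)|\leq|Z_i(v)|+m|W_i(v)|
\]
give a computable bound $M$ on $|W(v)|$. The construction is routine. First tabulate the
functions $t\in\Tt$ and the atoms whose only variable is $y$. Then $b\in W_i(v)$ is defined by
\[
v\in T(b)\ \wedge\ \neg\exists b'\,\bigl(b'<b\ \wedge\ v\in T(b')\ \wedge\ b\equiv_{Z_i(v)}b'\bigr),
\]
where expressing the equivalence takes a fourth variable $z$. Defining $Z_{i+1}$ takes three
variables.

\emph{Correctness.} Suppose $\As\models\psi(\bar a,b)$, and write $S=S(\bar a)$. The set
$T(b)\cap S$ is a clique of $H$, and it contains $0$. By~\eqref{eq:clique} there is
$v\in T(b)\cap S$ with $T(b)\cap S\subseteq Z_0(v)$. Since $|S|\leq km$, not all of the $km+1$
inclusions
\[
Z_0(v)\cap S\ \subseteq\ Z_1(v)\cap S\ \subseteq\ \dots\ \subseteq\ Z_{km+1}(v)\cap S
\]
are strict. Choose $i\leq km$ with $Z_{i+1}(v)\cap S=Z_i(v)\cap S$. As $b\in B(v)$, some
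$b'\in W_i(v)$ satisfies $b\equiv_{Z_i(v)}b'$. Now
\[
T(b)\cap S\subseteq Z_0(v)\subseteq Z_i(v)
\qquad\text{and}\qquad
T(b')\cap S\subseteq Z_{i+1}(v)\cap S\subseteq Z_i(v).
\]
So for $z\in S\setminus Z_i(v)$ and $t\in\Tt$, both $t(b)=z$ and $t(b')=z$ are false. Together
with $b\equiv_{Z_i(v)}b'$ this gives $b\equiv_S b'$, and~\eqref{eq:type} yields
$\As\models\psi(\bar a,b')$.
\end{proof}

\subsection{Eliminating one quantifier}

We now store the witnesses in new functions. They point along edges of the augmentation, so the
structure stays sparse.

\begin{lemma}\label{lem:qe}
Let $\Gamma$ and $\psi(\bar x,y)$ be as above, let $h$ be a bound, and let $p\geq 1$ be an
integer. From these data one can compute a functional vocabulary $\Gamma'\supseteq\Gamma$, a
quantifier-free formula $\psi'(\bar x)$ over $\Gamma'$, and a bound $h'$ such that the following
holds. There is a circuit that expands every $h$-sparse functional $\Gamma$-structure $\As$ on
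$V$ to an $h'$-sparse $\Gamma'$-structure $\As'$ with
\[
\As'\models\forall\bar x\,\bigl(\exists y\,\psi(\bar x,y)\leftrightarrow\psi'(\bar x)\bigr).
\]
It has size $f\cdot n^4$ and depth $f+\frac{4}{p}\log n$, where $f=f(\Gamma,\psi,h,p)$.
\end{lemma}
\begin{proof}
Computing the $r$-augmentation $H$ is routine. By Lemma~\ref{lem:augment}, $H$ is $h'$-sparse for
\[
h'(s)=m^{2(2s+1)r+1}\cdot h\bigl((2s+1)r\bigr).
\]
Apply Lemma~\ref{lem:peel} to $H$ with $d=h'(0)$, and pass the sets $N(v)$ to
Lemma~\ref{lem:witness}. List the resulting sets $W(v)$ by functions $w_1,\ldots,w_M$, and add
these functions to $\As$ to form $\As'$. Put
\[
\psi'(\bar x)=\bigvee_{j=1}^{k}\ \bigvee_{t\in\Tt}\ \bigvee_{i=1}^{M}\
\psi\bigl(\bar x,\,w_i(t(x_j))\bigr).
\]
Each disjunct implies $\exists y\,\psi(\bar x,y)$, and Lemma~\ref{lem:witness} gives the converse.

If $b=w_i(v)\neq v$, then $b\in B(v)$. Thus $v$ and $b$ both lie in $T(b)$ and are adjacent in
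$H$. Hence $G(\As')$ is a subgraph of $H$, and $\As'$ is $h'$-sparse. Everything except the one
use of Lemma~\ref{lem:peel} is routine, which gives the size and depth.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $h$ be a bound such that every graph in $\Cc$ is $h$-sparse. Write $\phi$ in prenex form
$Q_1x_1\ldots Q_qx_q\,\psi$ with $q\geq 1$, and set $p=4q$.

\emph{Passing to functions.} Compute the Gaifman graph $G$ of the input $\As$, which is routine.
Apply Lemma~\ref{lem:peel} to $G$ with $d=h(0)$, and list the sets $N(v)$ by functions
$g_1,\ldots,g_{D+1}$. Let $\Bs$ be the functional structure with the functions
$o,g_1,\ldots,g_{D+1}$, the unary relations of $\As$, and the predicates
\[
R_i^+=\{v\colon R(v,g_i(v))\}
\qquad\text{and}\qquad
R_i^-=\{v\colon R(g_i(v),v)\}
\]
for all binary $R\in\Sigma$ and $1\leq i\leq D+1$. These are routine to compute. If $R(a,b)$
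holds, then $\{a,b\}$ is a clique of $G$, possibly of size one. By~\eqref{eq:clique}, $b\in N(a)$
or $a\in N(b)$. Therefore $R(x,y)$ is equivalent to
\[
\bigvee_{i=1}^{D+1}\Bigl(\bigl(y=g_i(x)\wedge R_i^+(x)\bigr)\vee
\bigl(x=g_i(y)\wedge R_i^-(y)\bigr)\Bigr).
\]
Substituting this in $\psi$ gives a sentence with the same quantifier prefix that holds in $\Bs$
exactly when $\As\models\phi$.

Every edge of $G(\Bs)$ belongs to $G$ or is incident with $0$. In a depth-$s$ minor $J$ of
$G(\Bs)$, at most one branch set contains $0$. Dropping it removes fewer than $|V(J)|$ edges and
leaves a depth-$s$ minor of $G$. Hence $\Bs$ is $(h+1)$-sparse.

\emph{Eliminating the quantifiers.} Apply Lemma~\ref{lem:qe} to $x_q,x_{q-1},\ldots,x_2$ in turn,
always with the same $p$, reading $\forall$ as $\neg\exists\neg$. All vocabularies, formulas, and
bounds that arise are computable from $\phi$ and do not depend on $n$ or $\As$. What remains is a
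sentence $Q_1x_1\,\psi^*(x_1)$ with $\psi^*$ quantifier-free, and evaluating it is routine.
Lemma~\ref{lem:peel} has been used $q$ times in all. The circuit thus has size $f(\phi)\cdot n^4$
and depth at most
\[
f(\phi)+q\cdot\tfrac{4}{p}\log n=f(\phi)+\log n.
\]

\emph{Uniformity.} Name each gate by a label and four $L$-bit fields. The label comes from a finite
set computable from $\phi$. It specifies the step of the construction and the role of the gate in
that step, such as its subformula or its patterns in Lemma~\ref{lem:threshold}. Each field holds an
element of $V$, a round number at most $\ell$, or a set $I$ of bit positions written as a bit mask.
Unused names denote isolated gates, so the size remains $f(\phi)\cdot n^4$. Order the inputs by
their names, and encode the circuit by the table that gives, for each pair of names, the types of
the two gates and whether a wire leads from the first to the second.

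An entry of this table is found by inspecting the two labels, in time $f(\phi)$, and making a
constant number of tests on the fields. A test compares a field with another field, its successor,
$0$, $n$, or $\ell$; or checks that $|I|\leq D$; or reads the at most $D$ bits of an element at the
positions in $I$. Each test takes one scan, as does computing $\ell$ from $n$. The total time is
$f(\phi)+\Oh(\log n)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have derived the $\paraAC{1}$ bound for model checking from the definition of bounded expansion,
with one peeling per quantifier. The coefficient of $\log n$ can be made as small as desired: for
any computable positive integer $e(\phi)$, taking $p=4q\cdot e(\phi)$ gives depth
$f(\phi)+(\log n)/e(\phi)$. The proof avoids low treedepth colorings and orderings of small weak
coloring number, so it does not recover the separate results of~\cite{PST} on computing them and on
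approximating distance-$r$ dominating sets.

We leave two questions. For bounded degree, depth $f(\phi)$ suffices~\cite{BST}; can the term
$\log n$ also be removed for bounded expansion? And does Theorem~\ref{thm:main} extend to nowhere
dense classes? Lists of length $n^{\varepsilon}$ would be natural in both cases, but the bound on
the number of witnesses in Lemma~\ref{lem:witness} grows too quickly with the number of functions
to allow them.

\end{document}
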